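\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}

\newcommand{\proof}{{\bfseries Proof.\ }}
\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\hskip1em\hbox{}\nobreak
   \hfil \ensuremath{\Box}\parfillskip=0pt \par}}
\newcommand{\CIO}{\ensuremath{\mathrm{CI}\mathcal{O}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf Complete Intersection Toric Ideals of Oriented Graphs:\\
A Short Proof by Ears and Jumps}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
A finite simple graph is a \CIO\ graph when each of its orientations has a toric ideal that is a binomial complete intersection. Gitler, Reyes and Vega proved that this happens exactly when every chorded-theta has a transversal triangle, or equivalently when the graph is built from complete graphs and cycles by clique-sums. We give a short proof of their theorem. For necessity, a single orientation of the whole graph and a single substitution reduce the question to the $2\times2$ minors of a generic $2\times 3$ matrix. No passage to induced subgraphs and no classification of minimal obstructions is needed. For sufficiency, we build each orientation by ears, each of which contributes one binomial. The description by forbidden induced subgraphs is also recovered.
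\end{abstract}

\section{Introduction}\label{Intro}

Let $k$ be a field and let $G$ be a finite simple graph with $n$ vertices, $q$ edges and $r$ connected components. Let $D$ be an orientation of $G$. We regard the vertices as variables, put $S_D=k[t_e : e\in E(D)]$, and consider the map of $k$-algebras
\[
\varphi\colon S_D\longrightarrow k[z^{\pm1} : z\in V(G)],\qquad t_{(a,b)}\longmapsto b/a .
\]
Its kernel $P_D$ is the {\it toric ideal\/} of $D$, a prime ideal of height $q-n+r$. It is a {\it complete intersection\/} if $q-n+r$ polynomials generate it, and a {\it binomial complete intersection\/} if these can be taken to be differences of two monomials (the monomial $1$ is allowed). We call $G$ a \CIO\ {\it graph\/} if $P_D$ is a binomial complete intersection for every orientation $D$ of $G$.

Gitler, Reyes and Villarreal \cite{Ring} showed that ring graphs are \CIO, and that no other bipartite graphs are. The general case was settled by Gitler, Reyes and Vega \cite{GRV}: the \CIO\ graphs are the theta-ring graphs (Definition~\ref{def-theta}). Their proof of necessity has three stages. They show that the \CIO\ property passes to induced subgraphs, they classify the minimal graphs that are not theta-ring graphs, and they count generators for five separately oriented families. Their proof of sufficiency rests on the description of the binomials of $P_D$ by cycles. We know of no other proof. The later paper \cite{HKP} quotes the theorem from \cite{GRV}; we have not been able to consult the sequel \cite{GRV2}.

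The proof given here uses none of these steps. It is organized around one configuration, a hole together with a path joining two of its non adjacent vertices, which we call a {\it jump}. We prove the following cycle of implications:
\[
\begin{array}{ccc}
G\mbox{ is a \CIO\ graph} & \Longrightarrow & \mbox{no hole of $G$ has a jump}\\[1mm]
\Uparrow & & \Downarrow\\[1mm]
\begin{array}{c}G\mbox{ is built by attaching complete}\\ \mbox{graphs and cycles along cliques}\end{array}
& \Longleftarrow &
\begin{array}{c}G\mbox{ is built from chordal graphs and}\\ \mbox{cycles by $0,1,2$-clique-sums}\end{array}
\end{array}
\]
The theta-ring property follows directly from the lower left condition and directly implies the upper right one. The main new point is the top arrow, Proposition~\ref{obstruction}. There we orient $G$ so that, once the three paths are contracted, every edge between the interior of the jump and the hole behaves like a monomial in six basic edges. These edges then play no role, and thetas, pyramids, prisms and wheels need not be told apart.

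Section~\ref{Toric} contains two algebraic lemmas. The first, on ears, is an instance of the gluing of semigroups \cite{Rosales}. For acyclic orientations it is close to the gluing of posets along chains; see \cite[Section~8]{BFLR} and \cite[Chapter~6]{Csar}. Section~\ref{Holes} contains the graph theory. Its results are known from \cite{GRV}, and the decomposition of graphs without thetas, pyramids, prisms and wheels goes back to Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c \cite{CCKV}. The idea of examining how the rest of a graph attaches to a hole comes from those papers, and we only supply short proofs. Section~\ref{Main} proves the main result, Theorem~\ref{main}. From \cite{GRV} we borrow the use of R\'edei's theorem, the device of killing the edges of a directed cut, and the observation that a suitably oriented theta gives $2\times2$ minors. Our substitution is a concrete form of the principle that complete intersections are preserved by localization and by algebra retracts (see \cite{EN} for retracts), but that principle is not invoked.

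Apart from the basic facts on toric ideals recalled in Section~\ref{Toric}, we use only Nakayama's lemma, Krull's height theorem \cite{AM}, and two classical results: every tournament has an oriented Hamiltonian path (R\'edei \cite{Redei}), and every nonempty chordal graph has a vertex whose neighbors form a clique (Dirac \cite{Dirac}).

\section{Ears and minors in toric ideals}\label{Toric}

In this section we give one way of preserving the complete intersection property and one way of ruling it out.

A {\it circulation\/} of $D$ is a vector $\alpha\in\mathbb{Z}^{E(D)}$ whose inflow equals its outflow at every vertex, that is, an integer vector in the kernel of the incidence matrix. This matrix has rank $n-r$. By the general theory of toric ideals \cite[Chapter~4]{Sturmfels}, $P_D$ has height $q-n+r$ and is generated by the binomials $t^{\alpha_+}-t^{\alpha_-}$, where $\alpha$ is a circulation with positive part $\alpha_+$ and negative part $\alpha_-$.

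Let $L$ be a path of $G$ traversed from $a$ to $b$. We write $t_L^+$ and $t_L^-$ for the products of the variables of its forward edges and of its backward edges. Then
\begin{equation}\label{path}
\varphi(t_L^+)/\varphi(t_L^-)=b/a .
\end{equation}
The path is {\it oriented\/} if all its edges are forward.

\begin{Lemma}\label{ear}
Suppose that $D$ is obtained from an oriented graph $D'$ by one of the following operations:
\begin{description}
\item{\rm (E1)} adding a new vertex and at most one edge incident with it;
\item{\rm (E2)} adding a path $L$ (an ear), whose edges and interior vertices are new, between distinct vertices $a,b$ of $D'$ such that $D'$ has an oriented path from $a$ to $b$.
\end{description}
The new edges may have any directions, and $L$ may be a single edge. If $P_{D'}$ is a binomial complete intersection, then so is $P_D$.
\end{Lemma}
\proof
Operation (E1) changes neither $q-n+r$ nor the circulations, so the same generators work.

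Operation (E2) increases $q-n+r$ by one. Let $\ell$ be the product of the variables of an oriented path from $a$ to $b$ in $D'$. By (\ref{path}), the binomial $f=t_L^+-\ell\,t_L^-$ lies in $P_D$. It suffices to show that $f$ and $P_{D'}$ generate $P_D$.

Let $\alpha$ be a circulation of $D$. The interior vertices of $L$ have degree two, so for some integer $j$ the vector $\alpha$ equals $j$ on the forward edges of $L$ and $-j$ on the backward edges. Replacing $\alpha$ by $-\alpha$ if necessary, assume $j\ge0$. Then there are monomials $m_1,m_2\in S_{D'}$ with
\[
t^{\alpha_+}-t^{\alpha_-}=(t_L^+)^jm_1-(t_L^-)^jm_2\equiv (t_L^-)^j(\ell^jm_1-m_2)\pmod f .
\]
Applying $\varphi$ gives $\varphi(\ell^jm_1-m_2)=0$, so $\ell^jm_1-m_2\in P_{D'}$.
\QED

From now on $T=k[u_1,u_2,u_3,v_1,v_2,v_3]$, and $\mathfrak n$ is the ideal of $T$ generated by the six variables.

\begin{Lemma}\label{minors}
Let $P$ be a prime ideal of a polynomial ring $S$ over $k$. Let $f_i,g_i\in S$, for $i=1,2,3$, be such that $P$ contains the minors $\Delta_{ij}=f_ig_j-f_jg_i$. Suppose that a map of $k$-algebras $\pi\colon S\to T$ satisfies
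\[
\pi(f_i)=u_i,\qquad \pi(g_i)=v_i,\qquad \pi(P)\subseteq\mathfrak n^2 .
\]
Then $P$ cannot be generated by $h=\operatorname{ht}(P)$ elements.
\end{Lemma}
\proof
The ideal $\mathfrak m=\pi^{-1}(\mathfrak n)$ contains $P$, and $S/\mathfrak m=k$. We have $\pi(\mathfrak mP)\subseteq\mathfrak n^3$, while $\pi(\Delta_{12}),\pi(\Delta_{13}),\pi(\Delta_{23})$ are linearly independent quadratic forms. Hence $\Delta_{12},\Delta_{13},\Delta_{23}$ are linearly independent in $P/\mathfrak mP$.

Suppose that $h$ elements generate $P$. Then $\dim_kP/\mathfrak mP\le h$. By Nakayama's lemma, $PS_{\mathfrak m}$ is generated by the three minors and at most $h-3$ further elements. The same elements generate $PS_P$. But
\[
g_1\Delta_{23}=g_2\Delta_{13}-g_3\Delta_{12},
\]
and $g_1\notin P$ because $v_1\notin\mathfrak n^2$. So $\Delta_{23}$ is redundant in $S_P$. Thus the ideal $PS_P$, of height $h$, is generated by at most $h-1$ elements, contrary to Krull's height theorem.
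\QED

\section{Holes, jumps and theta-ring graphs}\label{Holes}

This section is purely combinatorial. We show that a graph is a theta-ring graph exactly when none of its holes has a jump, and we obtain the clique-sum decompositions along the way. The forbidden induced subgraphs are treated last, because the main theorem does not depend on them.

\begin{Definition}\label{def-theta}\rm
A {\it chorded-theta\/} of $G$ consists of three internally disjoint paths $L_1,L_2,L_3$ between two non adjacent vertices, together with the subgraph they induce. A {\it transversal triangle\/} is a triangle with one vertex in the interior of each $L_i$. We call $G$ a {\it theta-ring graph\/} if each of its chorded-thetas has a transversal triangle.
\end{Definition}

\begin{Definition}\rm
A {\it hole\/} is an induced cycle of length at least four, and a graph without holes is {\it chordal}. A {\it jump\/} of a hole $C$ is a path whose ends are distinct non adjacent vertices of $C$ and whose interior is disjoint from $C$.
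\end{Definition}

\begin{Definition}\rm
If $G=G_1\cup G_2$ and $K=G_1\cap G_2$ is a complete graph with $s\ge0$ vertices, then $G$ is the {\it $s$-clique-sum\/} of $G_1$ and $G_2$ along $K$. No edge of $K$ is deleted. A graph is {\it constructed by clique-sums\/} from a family $\mathcal F$ if it belongs to $\mathcal F$ or is a clique-sum of two smaller graphs so constructed.
\end{Definition}

The members of $\mathcal F$ can always be attached one at a time.

\begin{Lemma}\label{order}
Let $G$ be constructed by clique-sums from $\mathcal F$, and let $K$ be a clique of $G$, possibly empty. Then $G=H_1\cup\dots\cup H_p$, where every $H_i$ is in $\mathcal F$, $K\subseteq H_1$, and each $H_{i+1}$ meets $H_1\cup\dots\cup H_i$ in one of the cliques used in the construction.
\end{Lemma}
\proof
If $G\in\mathcal F$, take $p=1$. Otherwise $G$ is a clique-sum of $G_1$ and $G_2$ along some $K'$, and the clique $K$ lies in one summand, say $G_1$. By induction there are sequences for $(G_1,K)$ and for $(G_2,K')$. List the first and then the second.
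\QED

\begin{Theorem}\label{structure}
For a graph $G$ the following are equivalent:
\begin{itemize}
\item[\rm i)] $G$ is a theta-ring graph.
\item[\rm ii)] No hole of $G$ has a jump.
\item[\rm iii)] $G$ is constructed by $0,1,2$-clique-sums from chordal graphs and cycles.
\item[\rm iv)] $G$ is constructed by clique-sums from complete graphs and cycles.
\end{itemize}
\end{Theorem}
\proof
i) $\Rightarrow$ ii) A jump and the two arcs of the hole between its ends form a chorded-theta. No edge joins the interiors of the two arcs, so there is no transversal triangle.

ii) $\Rightarrow$ iii) Condition ii) passes to induced subgraphs, and we use induction on $|V(G)|$. We may assume that $G$ is neither chordal nor a cycle. Take a hole $C$ and the vertex set $B$ of a component of $G\setminus V(C)$. Let $N$ be the set of vertices of $C$ with a neighbor in $B$. Two non adjacent vertices of $N$ would be joined by a jump through $B$. So $N$ is a clique of $C$, and $|N|\le2$. Hence $G$ is the clique-sum along $N$ of the smaller graphs $G\setminus B$ and $G[B\cup N]$.

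iii) $\Rightarrow$ iv) By Dirac's theorem, a chordal graph $H$ that is not complete is the clique-sum of a smaller chordal graph $H\setminus x$ and the complete graph formed by $x$ and its neighbors. Apply this repeatedly.

iv) $\Rightarrow$ i) Complete graphs and cycles have no chorded-thetas. Let $G$ be the clique-sum of theta-ring graphs $G_1,G_2$ along $K$, and let $L_1,L_2,L_3$ form a chorded-theta of $G$ with ends $x,y$. If neither summand contains both ends, then the interior of every $L_i$ meets $K$, which gives a transversal triangle. Otherwise, say $x,y\in V(G_1)$. Let $L_i'$ be a shortest path from $x$ to $y$ in $G[V(L_i)]$. If $L_i'$ left $G_1$, it would contain two non consecutive vertices of $K$ and could be shortened. So $L_1',L_2',L_3'$ form a chorded-theta of $G_1$, and its transversal triangle also serves for $L_1,L_2,L_3$.
\QED

\begin{Definition}\label{def-forb}\rm
A {\it $\theta$-partial wheel\/} consists of a hole and one more vertex, which has two non adjacent neighbors on the hole. Each of the next three graphs consists of three paths, any two of which induce a hole. In a {\it theta\/} the paths are internally disjoint and have the same two ends. In a {\it pyramid\/} they share only their first vertex, and their last vertices form a triangle. In a {\it prism\/} they are disjoint, their first vertices form a triangle, and so do their last vertices.
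\end{Definition}

\begin{Proposition}\label{forbidden}
A graph $G$ is a theta-ring graph if and only if it has no induced $\theta$-partial wheel, theta, pyramid or prism.
\end{Proposition}
\proof
We use condition ii) of Theorem~\ref{structure}. Each of the four graphs has a hole with a jump. For a $\theta$-partial wheel this is the definition. In the other cases take the hole formed by a longest path $L$ and a second path. The third path, prolonged by triangle edges where necessary, is a jump from the first vertex of the second path to the last vertex of $L$.

Conversely, let $J=(x,z_1,\dots,z_m,y)$ be a shortest jump of a hole $C$. Then $(z_1,\dots,z_m)$ is an induced path. If $m=1$ we have a $\theta$-partial wheel, so let $m\ge2$. Let $X$ be the set of vertices of $C$ with a neighbor among $z_1,\dots,z_{m-1}$, and let $Y$ be the set of those with a neighbor among $z_2,\dots,z_m$. As there is no shorter jump, $X$ and $Y$ are cliques. Hence $|X|,|Y|\le2$, $x\in X\setminus Y$ and $y\in Y\setminus X$.

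If some $c$ lies in $X\cap Y$, then $X=\{x,c\}$ and $Y=\{y,c\}$. Thus $(C\setminus c)\cup J$ is a hole, and with $c$ it induces a $\theta$-partial wheel. If $X\cap Y=\emptyset$, then the only edges between the $z_i$ and $C$ join $z_1$ to $X$ and $z_m$ to $Y$. So $C\cup J$ induces a theta, a pyramid or a prism, according as $|X|+|Y|$ is $2$, $3$ or $4$.
\QED

\begin{Remark}\rm
These forbidden graphs are minimal. Deleting any vertex from one of them leaves a graph that is built from a vertex or a cycle by attaching pendant edges and by attaching cycles along edges. Such a graph satisfies condition iv).
\end{Remark}

\section{The characterization of \CIO\ graphs}\label{Main}

We now apply Lemma~\ref{ear} to clique-sums and Lemma~\ref{minors} to jumps. The main theorem follows from these two applications.

\begin{Proposition}\label{attach}
Let $G$ be a clique-sum of a \CIO\ graph $G'$ and a graph $H$ that is complete or a cycle. Then $G$ is a \CIO\ graph.
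\end{Proposition}
\proof
Fix an orientation of $G$ and put $K=G'\cap H$. By Lemma~\ref{ear}, it is enough to pass from $G'$ to $G$ by operations (E1) and (E2).

Let $H$ be a cycle of length at least four. Then $K$ is contained in an edge $e$ of $H$. Add the missing part of $e$ by (E1). The rest of $H$ is an ear whose ends are joined by the oriented path $e$, so it can be added by (E2).

Let $H$ be complete. Adding its vertices one at a time, we may assume that $V(H)=V(K)\cup\{x\}$. By R\'edei's theorem, $H$ has an oriented Hamiltonian path $R$. First add $x$ and the edges of $R$ at $x$. If $x$ is an end of $R$, this is (E1). Otherwise it is (E2), because the two neighbors of $x$ on $R$ are joined by an edge of $K$. Now all of $R$ is present. The ends of each remaining edge of $H$ are joined by an oriented subpath of $R$, so these edges can be added by (E2).
\QED

\begin{Proposition}\label{obstruction}
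If a hole of $G$ has a jump, then $G$ has an acyclic orientation $D$ such that $P_D$ is not a complete intersection.
\end{Proposition}
\proof
Let $L_3$ be the jump, let $x,y$ be its ends, and let $L_1,L_2$ be the two arcs of the hole between $x$ and $y$. Let $A_i\ne\emptyset$ be the set of interior vertices of $L_i$, and let $W$ be the set of vertices on none of the three paths. There is no edge between $x$ and $y$, and none between $A_1$ and $A_2$. Choose a linear order of $V(G)$ in which
\[
A_3\;<\;\{x,y\}\;<\;A_1\cup A_2\;<\;W,
\]
and let $D$ direct every edge towards its larger end.

Traverse each $L_i$ from $x$ to $y$, and put $f_i=t_{L_i}^+$ and $g_i=t_{L_i}^-$. By (\ref{path}), $P_D$ contains the minors $f_ig_j-f_jg_i$. Define $\pi\colon S_D\to T$ by the second column of the following table. Here $i\in\{1,2\}$, and every edge of $D$ belongs to exactly one row.
\[
\begin{array}{l|c|c}
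\mbox{edge } e & \pi(t_e) & \psi(t_e)\\ \hline
\mbox{from $x$ to $A_i$} & u_i & a_i/x\\
\mbox{from $y$ to $A_i$} & v_i & a_i/y\\
\mbox{from $A_3$ to $y$} & u_3 & y/a_3\\
\mbox{from $A_3$ to $x$} & v_3 & x/a_3\\
\mbox{from $A_3$ to $A_i$} & v_3u_i & a_i/a_3\\
\mbox{inside one of } A_1,A_2,A_3,W & 1 & 1\\
\mbox{from outside $W$ to $W$} & 0 & 0
\end{array}
\]
Of the two end edges of each path $L_j$, one is forward and is sent to $u_j$, and the other is backward and is sent to $v_j$. All its other edges are sent to $1$. Hence $\pi(f_j)=u_j$ and $\pi(g_j)=v_j$ for $j=1,2,3$. By Lemma~\ref{minors}, it remains to check that $\pi(P_D)\subseteq\mathfrak n^2$.

Let $\Lambda$ be the ring of Laurent polynomials in $x,y$ and new variables $a_1,a_2,a_3$. Compose $\varphi$ with the substitution that sends every vertex of $A_j$ to $a_j$ and every vertex of $W$ to a new variable $w$. No edge leaves $W$, so the image lies in $\Lambda[w]$ and we may then set $w=0$. The resulting map $\psi\colon S_D\to\Lambda$ vanishes on $P_D$, and its values are those in the third column.

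Let $\sigma\colon T\to\Lambda$ send the six variables to the six monomials beside them in the first four rows. The table shows that $\psi=\sigma\circ\pi$, so $\pi(P_D)\subseteq\ker\sigma$. Grade $\Lambda$ by $\deg a_1=\deg a_2=1$, $\deg x=\deg y=0$ and $\deg a_3=-1$. The six monomials are distinct and have degree one. Therefore $\ker\sigma$ is a homogeneous ideal with no nonzero element of degree $0$ or $1$, and so $\ker\sigma\subseteq\mathfrak n^2$.
\QED

\begin{Theorem}\label{main}
For a graph $G$ and any field $k$, the following are equivalent:
\begin{itemize}
\item[\rm a)] $G$ is a \CIO\ graph.
\item[\rm b)] $P_D$ is a complete intersection for every acyclic orientation $D$ of $G$.
\item[\rm c)] $G$ is a theta-ring graph.
\item[\rm d)] $G$ is constructed by $0,1,2$-clique-sums from chordal graphs and cycles.
\item[\rm e)] $G$ is constructed by clique-sums from complete graphs and cycles.
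\item[\rm f)] $G$ has no induced $\theta$-partial wheel, theta, pyramid or prism.
\end{itemize}
\end{Theorem}
\proof
Clearly a) implies b). If b) holds, then no hole of $G$ has a jump, by Proposition~\ref{obstruction}. By Theorem~\ref{structure} and Proposition~\ref{forbidden}, this condition is equivalent to each of c), d), e) and f). Finally, assume e). By Lemma~\ref{order}, $G$ is obtained from the empty graph by attaching complete graphs and cycles along cliques, one at a time. So a) follows from Proposition~\ref{attach}.
\QED

The hereditary property and the results on chordal graphs, which are steps of the proof in \cite{GRV}, now appear as consequences.

\begin{Corollary}
Induced subgraphs of \CIO\ graphs are \CIO\ graphs. Chordal graphs are \CIO\ graphs; in particular, the toric ideal of every tournament is a binomial complete intersection.
\end{Corollary}
\proof
Condition f) passes to induced subgraphs, and chordal graphs satisfy d).
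\QED

\end{document}
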